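\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title[Sharp Asymptotics with Unbounded Boundary Slopes]{Sharp Asymptotics for a Curvature Flow with Unbounded Boundary Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K93, 53E10, 35C07, 35B44}
\keywords{Curvature flow, grim reaper, Robin boundary condition, logarithmic delay, T\"acklind condition}

\begin{abstract}
We study the flow $V=H$ of graphs $y=u(x,t)$ in the band $[-1,1]\times\R$ whose outward boundary slopes are given functions $g_\pm$ of the height. For $g_\pm(y)=y$, Lou, Wang and Yuan proved that if $u(\cdot,0)\ge1$, then $u-u(0,t)$ converges locally to the grim reaper. We classify all solutions of this problem and expand the unbounded ones uniformly up to the boundary, with a logarithmic delay and an optimal remainder. For general positive $g_\pm\to\infty$ we show that their theorem holds exactly when $g_\pm$ satisfy an integral condition of T\"acklind type; otherwise an endpoint reaches infinity in finite time. For arbitrary Robin coefficients we find the asymptotics of every solution with $\min u\to\infty$: it grows like $t$, $t^{1/2}$ or $t^{1/3}$.
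\end{abstract}

\maketitle

\section{Introduction}

The curve shortening flow $V=H$, in which the normal velocity of a plane curve equals its curvature, is well understood for closed embedded curves, beginning with the work of Gage and Hamilton \cite{GH}. When the curve has endpoints on the boundary of a domain, its behavior depends on the contact condition. We consider graphs in the band $[-1,1]\times\R$ whose boundary slopes depend on the height:
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\displaystyle u_t=\frac{u_{xx}}{1+u_x^2}, & -1<x<1,\ t>0,\\[2mm]
u_x(\pm1,t)=\pm g_\pm(u(\pm1,t)), & t>0,\\
u(x,0)=u_0(x), & -1\le x\le1.
\end{array}\right.
\end{equation}
Throughout, $g_\pm\in C^\infty(\R)$ and $u_0$ is Lipschitz continuous.

For constant slopes, Altschuler and Wu \cite{AW} proved convergence to a traveling wave. Chou and Wang \cite{CW} studied the Robin conditions
\begin{equation}\label{Robin}
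g_\pm(y)=\alpha_\pm y+\beta_\pm
\end{equation}
(our signs refer to the outward direction). As recounted in \cite{LWY}, they left open the convergence of solutions with $\min u\to\infty$ or $\max u\to-\infty$. Lou, Wang and Yuan \cite{LWY} treated $g_\pm(y)=y$. For compatible data $u_0\ge1$ they proved that
\begin{equation}\label{LWY}
u(x,t+s)-u(0,s)\to\varphi_0(x)+\frac\pi2t\quad(s\to\infty),\qquad \varphi_0(x):=-\frac2\pi\ln\cos\frac{\pi x}2,
\end{equation}
in $C^{2,1}_{loc}((-1,1)\times\R)$. They also indicated that their method applies to other laws, among them general Robin laws, $y^2$ and $e^y$.

Later work on unbounded slopes concerns anisotropic flows \cite{YZ}, forced flows \cite{PXYZ} and radial graphs in higher dimensions \cite{CLWY}. Infinite boundary slopes are studied in \cite{KL}, and the convergence of complete curves to the grim reaper in \cite{CCD,Park}.

\medskip

The limit \eqref{LWY} gives neither the position of the curve, nor a rate, nor any information near the boundary. Our first theorem provides all three, and removes the assumption on $u_0$.

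\begin{thm}\label{thm:main}
Let $g_\pm(y)=y$. For each $u_0$ there is a unique $\lambda^*\in\R$ such that the solution $u$ with initial data $u_0+\lambda$, which is global, behaves as follows.

{\rm(i)} If $\lambda>\lambda^*$, there is $K\in\R$ such that, uniformly for $x\in[-1,1]$,
\begin{equation}\label{exp}
u(x,t)=\frac\pi2t+K-\frac2\pi\ln\Big(t\cos\frac{\pi x}2+\frac2\pi\Big)+O\Big(\frac{\ln t}t\Big)\qquad(t\to\infty).
\end{equation}
The remainder is optimal, because
\begin{equation}\label{tip}
u(0,t)=\frac\pi2t-\frac2\pi\ln t+K+\frac8{\pi^3}\frac{\ln t}t+O\Big(\frac1t\Big).
\end{equation}
The rate in \eqref{LWY} is exactly $1/s$: in $C^\infty_{loc}((-1,1)\times\R)$,
\begin{equation}\label{rate}
u(x,t+s)-u(0,s)=\varphi_0(x)+\frac\pi2t-\frac2{\pi s}\Big(t+\int_0^x\frac{r\,dr}{\cos^2(\pi r/2)}\Big)+O\Big(\frac{\ln s}{s^2}\Big).
\end{equation}

{\rm(ii)} If $\lambda=\lambda^*$, then $u(x,t)\to ax$ in $C^1([-1,1])$ for some $a\in\R$.

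{\rm(iii)} If $\lambda<\lambda^*$, then $-u$ behaves as in {\rm(i)}.

\noindent Moreover, $\lambda^*<0$ whenever $u_0>0$.
\end{thm}

Convergence of the shape needs no symmetry, sign or monotonicity. Given an affine function $\ell:[-1,1]\to[-\frac\pi2,\frac\pi2]$ with $\ell\not\equiv\pm\frac\pi2$, we set $\Phi_\ell(x):=\int_0^x\tan\ell(r)\,dr$. If $c=\ell'\neq0$, this is a piece of a grim reaper with speed $c$.

\begin{thm}\label{thm:general}
Assume that $g_\pm$ have limits in $[-\infty,\infty]$ at $+\infty$ and at $-\infty$. For every global solution of \eqref{P} there is an affine function $\ell$, with slope $c$, such that
$$\arctan u_x(\cdot,t)\to\ell\quad\text{uniformly on }[-1,1].$$
Unless $\ell\equiv\frac\pi2$ or $\ell\equiv-\frac\pi2$, we have
$$u(x,t+s)-u(0,s)\to\Phi_\ell(x)+ct\quad\text{in }C^\infty_{loc}((-1,1)\times\R)\ \text{ as }s\to\infty.$$
If $c>0$, then $\min u(\cdot,t)\to\infty$.
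\end{thm}

Global existence, however, may fail. We say that a function $g$ satisfies condition (T) if
\begin{equation}\tag{T}
\int_1^\infty\frac{y\,dy}{G(y)}=\infty,\qquad\text{where}\quad G(y):=\inf_{r\ge y}\ \ln\max\{g(r),e\}.
\end{equation}
For increasing unbounded $g$ this reads $\int^\infty y\,dy/\ln g(y)=\infty$. It has the form of T\"acklind's uniqueness condition for the heat equation \cite{Tac} and of Grigor'yan's test for stochastic completeness \cite{Gri}. The next theorem gives the exact range of validity of \eqref{LWY}.

\begin{thm}\label{thm:T}
Assume that $g_\pm>0$ on $[\min u_0,\infty)$ and $g_\pm(y)\to\infty$ as $y\to\infty$.

{\rm(i)} The solution is global if and only if both $g_+$ and $g_-$ satisfy {\rm(T)}. In that case \eqref{LWY} holds in $C^\infty_{loc}((-1,1)\times\R)$.

{\rm(ii)} Otherwise the height of an endpoint becomes unbounded in finite time. The solutions with truncated boundary laws then converge to a smooth continuation of $u$ on $(-1,1)\times(0,\infty)$, which satisfies \eqref{LWY}.

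{\rm(iii)} Let $g_\pm$ be nondecreasing and satisfy {\rm(T)}. If $\int^\infty(1/g_++1/g_-)\,dy<\infty$, then $u-\frac\pi2t\to\varphi_0+K$ locally uniformly for some $K\in\R$. If the integral diverges, then $u-\frac\pi2t\to-\infty$ locally uniformly.
\end{thm}

For example, if $g_\pm(y)=\exp(y^2(\ln y)^p)$ for large $y$, the solution is global exactly when $p\le1$.

Finally, we answer the question of Chou and Wang for all coefficients. The case $\max u\to-\infty$ follows by considering $-u$.

\begin{thm}\label{thm:Robin}
Under \eqref{Robin} every solution is global. If $\min u(\cdot,t)\to\infty$, then, after reflecting $x\mapsto-x$ if necessary, one of the following holds. The asymptotics are uniform on $[-1,1]$.

{\rm(i)} $\alpha_\pm\ge0$, and the affine function with $\ell(\pm1)=\pm\arctan g_\pm(+\infty)$ has slope $c>0$. Let $\kappa$ be the affine function with $\kappa(\pm1)=1/(c\alpha_\pm)$ if $\alpha_\pm>0$, and $\kappa(\pm1)=0$ if $\alpha_\pm=0$. Then, for some $K\in\R$,
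\begin{equation}\label{expR}
u(x,t)=ct-\kappa(0)\ln t+K-\frac1c\ln\Big(\cos\ell(x)+\frac{\kappa(x)}t\Big)+O\Big(\frac{\ln t}t\Big).
\end{equation}

{\rm(ii)} $\alpha_+>0>\alpha_-$ and $1/\alpha_++1/\alpha_-<2$. Then $t^{-1/2}u\to f$, where $f$ is the unique solution of
\begin{equation}\label{f}
f''=\tfrac12f\,(f')^2,\quad f>0,\quad f'>0\ \text{ on }[-1,1],\qquad f'(\pm1)=\pm\alpha_\pm f(\pm1).
\end{equation}

{\rm(iii)} $\alpha_+>0>\alpha_-$, $1/\alpha_++1/\alpha_-=2$ and $\gamma>0$, where
$$\phi(x):=x+1-\frac1{\alpha_-},\qquad \gamma:=\Big(\frac{\beta_+}{\alpha_+}-\frac{\beta_-}{\alpha_-}\Big)\Big/\int_{-1}^1\phi^2dx.$$
Then $t^{-1/3}u\to(3\gamma)^{1/3}\phi$.

\noindent Conversely, if the coefficients are as in one of these cases, then $\min u\to\infty$ whenever $\min u_0$ is large enough.
\end{thm}

We work with the equation for the angle $\arctan u_x$. This equation and its affine equilibria are used in \cite[Section 5]{LWY} to identify the limit. Here the affine functions serve as barriers, and they replace the zero number proof of the interior gradient estimate. We locate the curve by means of the area under it; the area also determines the limiting translate for complete graphs \cite{Park}.

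Section 2 collects basic facts and the traveling waves. Section 3 shows that (T) is the criterion for global existence. Theorems \ref{thm:general} and \ref{thm:T} are proved in Section 4, and Theorems \ref{thm:Robin} and \ref{thm:main} in Section 5.

\section{Traveling Waves}

\begin{defn}
We call $w$ a lower solution of \eqref{P} if $w_t\le w_{xx}/(1+w_x^2)$ and $\pm w_x(\pm1,t)\le g_\pm(w(\pm1,t))$. Upper solutions are defined by the opposite inequalities.
\end{defn}

We write
$$b_\pm(t):=u(\pm1,t),\qquad\theta:=\arctan u_x,\qquad m(t):=\frac12\int_{-1}^1u(x,t)\,dx.$$
Then
\begin{equation}\label{theta}
u_t=\theta_x,\qquad\theta_t=\cos^2\theta\;\theta_{xx},\qquad m'(t)=\frac{\theta(1,t)-\theta(-1,t)}2.
\end{equation}
By standard parabolic theory \cite{Lie}, problem \eqref{P} has a unique maximal solution on an interval $[0,T)$. It is continuous, it is smooth on $[-1,1]\times(0,T)$, and by the maximum principle
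\begin{equation}\label{grad}
|u_x(x,t)|\le\max\Big\{\|u_0'\|_\infty,\ \max_{\pm}\max_{\tau\le t}|g_\pm(b_\pm(\tau))|\Big\}.
\end{equation}
If $T<\infty$, then $b_+$ or $b_-$ is unbounded. On compact time intervals, the difference of two solutions satisfies a uniformly parabolic equation $z_t=(Az_x)_x$ and linear Robin conditions with bounded coefficients. Hence the comparison principle and continuous dependence on $u_0$ hold whatever the signs of $g_\pm'$.

The substitution $x\mapsto-x$ interchanges $g_+$ and $g_-$, and $u\mapsto-u$ replaces $g_\pm(y)$ by $-g_\pm(-y)$.

By \eqref{theta}, each function $\Phi_\ell(x)+ct$ with $c=\ell'$ solves the equation in \eqref{P}. The choice $\ell=\pi x/2$ gives $\varphi_0+\pi t/2$. This wave is infinite at $x=\pm1$, so for any boundary law
\begin{equation}\label{int}
|u(x,t)|\le\|u_0\|_\infty+\varphi_0(x)+\frac\pi2t.
\end{equation}

\begin{lemma}\label{lem:up}
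If $g_\pm\ge h>0$ on $[\min u_0,\infty)$, then $u\ge\min u_0$ and $u\ge\min u_0+t\arctan h-C(h)$ as long as $u$ exists.
\end{lemma}

\begin{proof}
The constant $\min u_0$ is a lower solution. Hence $u$ is an upper solution of the problem with $g_\pm\equiv h$. Compare it with a translate of the wave with $\ell(x)=x\arctan h$.
\end{proof}

\section{Global Well-posedness}

By symmetry it suffices to study upward motion at $x=1$. Put $\Lambda(y):=\ln\max\{g_+(y),e\}$ and $G_n:=\inf_{y\ge2^n}\Lambda(y)$. Since $G$ is nondecreasing, $g_+$ satisfies (T) if and only if
$$\sum_n 4^n/G_n=\infty.$$
Near a steep end, $x$ regarded as a function of $y$ almost solves the heat equation. This suggests the two barriers below. As in the proof of Grigor'yan's test, we sum over dyadic scales.

\subsection{Upper estimate}

Let $t_y$ denote the first time at which $b_+=y$.

\begin{lemma}\label{lem:climb}
Let $u$ be a solution on $[0,T)$ with $T<\infty$, and let $R>\|u_0\|_\infty+\pi T/2$. If $y\ge R+1$ and $b_+$ takes the value $y$ in $[0,T)$, then
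$$t_y-t_R\ge\frac{(y-R)^2}{18\Lambda(y)}.$$
\end{lemma}

\begin{proof}
By \eqref{int} we have $u(0,t)<R$. So $u\le R$ on $[0,1]\times[0,t_R]$ by the maximum principle. Set $D=y-R$, $k=6\Lambda(y)/D$ and
$$\overline u=y-\frac1k\arsinh\rho,\qquad\rho=(1-x)e^{-k^2(t-t_R)}\sinh kD.$$
For $0\le x\le1$ and $t\ge t_R$ we have $\overline u\ge R$, $\overline u(1,t)=y$, and
$$\overline u_t=\frac{k\rho}{\sqrt{1+\rho^2}}=\frac{\overline u_{xx}}{\overline u_x^2}\ge\frac{\overline u_{xx}}{1+\overline u_x^2}.$$
Therefore $u\le\overline u$ on $[0,1]\times[t_R,t_y]$, with equality at $(1,t_y)$. Put $\tau=t_y-t_R$. Since $kD\ge6$, and $\sinh r\ge re^{r/2}$ for $r\ge6$, we get
$$e^{\Lambda(y)}\ge u_x(1,t_y)\ge\overline u_x(1,t_y)=\frac{\sinh kD}ke^{-k^2\tau}\ge e^{3\Lambda(y)-k^2\tau}.$$
Thus $\tau\ge2\Lambda(y)/k^2$, as claimed.
\end{proof}

\begin{lemma}\label{lem:exist}
If $g_+$ satisfies {\rm(T)}, then $b_+$ is bounded above on bounded time intervals.
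\end{lemma}

\begin{proof}
Suppose that $b_+$ is unbounded above on $[0,T)$, with $T<\infty$. For large $j$ the numbers $\tau_j=t_{2^{j+1}}-t_{2^{j-1}}$ are defined, and their sum is at most $2T$. Lemma \ref{lem:climb} with $R=2^{j-1}$ gives $1/\Lambda(y)\le72\cdot4^{-j}\tau_j$ for $y\in[2^j,2^{j+1}]$. Hence, for large $n$,
$$\frac{4^n}{G_n}\le72\sum_{j\ge n}4^{n-j}\tau_j.$$
The right side is summable in $n$, which contradicts (T).
\end{proof}

\subsection{Blow-up at the boundary}

\begin{lemma}\label{lem:step}
Let $k\ge1$, $0<d\le1/(2k)$ and $\tau>0$, and assume that $g_+(y)>d^{-1}e^{8k^2\tau}$ for all $y\ge R$. If $u$ exists on $[t_0,t_0+\tau]$ and $u(\cdot,t_0)>R$ on $[1-d,1]$, then
$$u(\cdot,t_0+\tau)>R+k\tau-1\quad\text{on }\big[1-\tfrac d2e^{-8k^2\tau},\,1\big].$$
\end{lemma}

\begin{proof}
We may take $t_0=0$. Put $D(t)=de^{-8k^2t}$, $\rho=(1-x)/D(t)$ and $Q(r)=(1-r)(1+3r)$. For $0\le\rho<1$ define
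$$\underline u=R+kt-\frac1k\int_0^\rho\frac{dr}{Q(r)}.$$
Then $\underline u_x=1/(kDQ(\rho))$. Since $0<Q\le4/3$ and $kD\le1/2$,
$$\underline u_t=k\Big(1-\frac{8\rho}{Q(\rho)}\Big)\le k(1-6\rho)<\frac{k(2-6\rho)}{1+(kDQ(\rho))^2}=\frac{\underline u_{xx}}{1+\underline u_x^2}.$$
We have $\underline u<u$ at $t=0$, and $\underline u\to-\infty$ as $\rho\to1$. The strict inequality excludes a first contact in the interior. A first contact at $x=1$ at a time $t\le\tau$ would give
$$g_+(R+kt)=u_x(1,t)\le\underline u_x(1,t)\le d^{-1}e^{8k^2\tau},$$
contrary to the assumption. So $u>\underline u$ up to time $\tau$. The lemma follows because $Q\ge1$ on $[0,\frac12]$.
\end{proof}

\begin{lemma}\label{lem:blow}
If $g_+$ does not satisfy {\rm(T)}, there is $M$ such that no solution with $u(\cdot,t_0)>M$ exists on all of $[t_0,t_0+1]$.
\end{lemma}

\begin{proof}
Now $\sum4^n/G_n<\infty$, so the numbers
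$$\tau_j:=2^{-j}+128\sum_{n\ge j}2^{j-n}\frac{4^n}{G_n}$$
are summable. Fix $N\ge1$ such that $\sum_{j\ge N}\tau_j\le1$ and $G_n>2(n+1)\ln4$ for all $n\ge N$. For $j\ge N$ define
$$k_j=\frac{2^{j+1}}{\tau_j},\qquad E_j=8k_j^2\tau_j=\frac{32\cdot4^j}{\tau_j},\qquad d_N=4^{-N-1},\qquad d_{j+1}=\frac{d_j}2e^{-E_j}.$$
Then $1\le k_j\le2\cdot4^j$ and $E_j\ge1$. It follows that $d_j\le4^{-j-1}\le1/(2k_j)$.

For $j\le n$, the $n$-th term in the definition of $\tau_j$ shows that $E_j\le\frac14\,2^{j-n}G_n$. Hence
$$\ln\big(d_n^{-1}e^{E_n}\big)\le(n+1)\ln4+\sum_{j=N}^nE_j\le(n+1)\ln4+\frac{G_n}2<G_n.$$
As $G_n>1$, we have $g_+(y)\ge e^{G_n}$ for $y\ge2^n$. So Lemma \ref{lem:step} applies with $(R,k,d,\tau)=(2^n,k_n,d_n,\tau_n)$ for each $n\ge N$.

Take $M=2^N$, and suppose that $u$ exists on $[t_0,t_0+1]$. By induction, $u>2^n$ on $[1-d_n,1]$ at the time $t_0+\sum_{j=N}^{n-1}\tau_j\le t_0+1$, for every $n\ge N$. This contradicts the continuity of $u$.
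\end{proof}

Lemmas \ref{lem:exist} and \ref{lem:blow}, together with the symmetries of Section 2, give the following criterion.

\begin{thm}\label{thm:wp}
Problem \eqref{P} has a global solution for every $u_0$ if and only if the four functions $g_\pm(y)$ and $-g_\pm(-y)$ satisfy {\rm(T)}. In particular, all solutions of the Robin problem are global.
\end{thm}

\section{General Boundary Slopes}

\subsection{Limits of the boundary heights}

We use the zero number theorem of Angenent \cite{Ang} and Chen \cite{Chen} in the following form (see \cite[Theorem A]{Lou}). Let $\zeta$ be a smooth solution of a linear parabolic equation on $[-1,1]\times(0,\infty)$ with smooth coefficients. Assume that $\zeta_x(\pm1,t)=0$ and that $\zeta(\cdot,t)\not\equiv0$ for each $t$. Then the number of zeros of $\zeta(\cdot,t)$ in $[-1,1]$ is finite and nonincreasing, and it drops across every time at which there is a multiple zero.

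The next lemma is a classical type of argument for one-dimensional equations; compare \cite{Mat}.

\begin{lemma}\label{lem:mono}
For every global solution, $b_+(t)$ and $b_-(t)$ converge in $[-\infty,\infty]$.
\end{lemma}

\begin{proof}
If $u_t(\cdot,t_0)\equiv0$ for some $t_0>0$, then $u$ is stationary from then on. Otherwise let $p(x,t)$ be smooth, with $p_x(\pm1,t)=\pm g_\pm'(b_\pm(t))$. Then $\zeta=e^{-p}u_t$ satisfies a linear parabolic equation with Neumann conditions. Each zero of $b_\pm'$ yields a multiple zero of $\zeta$. So $b_\pm'$ has finitely many zeros in $[1,\infty)$, and $b_\pm$ is eventually monotone.
\end{proof}

\subsection{Interior estimates}

In this subsection $u$ is global and $\ell:[-1,1]\to[-\frac\pi2,\frac\pi2]$ is affine.

\begin{lemma}\label{lem:delta}
Assume that $\theta(\pm1,t)\to\ell(\pm1)$, and let $t_0>0$. There is $\delta\in(0,1)$ such that
\begin{equation}\label{delta}
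\frac\pi2-\theta\ge\delta\Big(\frac\pi2-\ell\Big),\qquad\frac\pi2+\theta\ge\delta\Big(\frac\pi2+\ell\Big)\qquad\text{for }t\ge t_0.
\end{equation}
Consequently, if $\ell\not\equiv\pm\frac\pi2$, then for $t\ge t_0$
\begin{equation}\label{intgrad}
\cos\theta\ge\frac{2\delta}\pi\cos\ell,\qquad|u_x|\le\frac C{1-|x|}.
\end{equation}
\end{lemma}

\begin{proof}
The function $z=\frac\pi2-\theta-\delta(\frac\pi2-\ell)$ solves $z_t=\cos^2\theta\,z_{xx}$. For small $\delta$ it is positive at $t=t_0$. At an endpoint where $\ell=\frac\pi2$ it is always positive. At an endpoint where $\ell<\frac\pi2$, the function $\frac\pi2-\theta$ is positive and has a positive limit, so $z\ge0$ there if $\delta$ is small. The maximum principle gives the first inequality in \eqref{delta}, and the second is symmetric.

For \eqref{intgrad}, use $\cos\theta\ge\frac2\pi(\frac\pi2-|\theta|)$ and the inequalities $\frac\pi2-|\ell|\ge\cos\ell$ and $\frac\pi2-|\ell(x)|\ge(\frac\pi2-|\ell(0)|)(1-|x|)$.
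\end{proof}

\begin{lemma}\label{lem:conv}
Let $0<\ve<1$. Assume that, for $t\ge t_1$, \eqref{delta} holds and $|\theta-\ell|\le\ve$ at $x=\pm1$. Then, with $\mu=\frac12\sin^2(\delta\ve)$,
$$|\theta-\ell|\le\ve+2\pi e^{-\mu(t-t_1)}\quad\text{on }[-1,1]\times[t_1,\infty).$$
\end{lemma}

\begin{proof}
Put $E=\pi e^{-\mu(t-t_1)}$ and $z=\theta-\ell-\ve-E(2-x^2)$. Then $z<0$ on the parabolic boundary. Suppose that $z$ has a first zero. At this point $\theta>\ell+\ve$, so that $\frac\pi2+\theta>\ve$ and $\frac\pi2-\ell>\ve$. By \eqref{delta}, $\frac\pi2-\theta>\delta\ve$. Thus $\cos^2\theta\ge2\mu$ there, and
$$0\le z_t=\cos^2\theta\,(z_{xx}-2E)+\mu E(2-x^2)\le-4\mu E+2\mu E<0,$$
a contradiction. The lower bound is symmetric.
\end{proof}

\subsection{Convergence of the solution}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:mono}, the angles $\theta(\pm1,t)=\pm\arctan g_\pm(b_\pm(t))$ converge. Let $\ell$ be the affine function with these limits as boundary values. Lemmas \ref{lem:delta} and \ref{lem:conv} show that $\theta\to\ell$ uniformly.

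Let $\ell\not\equiv\pm\frac\pi2$. By \eqref{intgrad}, the equation for $\theta$ is uniformly parabolic on each compact subinterval of $(-1,1)$. Interior H\"older and Schauder estimates bound all derivatives of $\theta$ there for $t\ge2$. Hence $u_x\to\tan\ell$ and $u_t=\theta_x\to c$ locally, with all derivatives. Integration gives the convergence to $\Phi_\ell+ct$.

If $c>0$, then $\ell\ge\ell(0)>-\frac\pi2$ on $[0,1]$ and $\ell\le\ell(0)<\frac\pi2$ on $[-1,0]$. By uniform convergence, $u_x\ge-C$ on $[0,1]$ and $u_x\le C$ on $[-1,0]$ for large $t$. Therefore
\begin{equation}\label{min}
\min u(\cdot,t)\ge u(0,t)-C=ct+o(t).
\end{equation}
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
(i) There is $h\in(0,1]$ with $g_\pm\ge h$ on $[\min u_0,\infty)$, so Lemma \ref{lem:up} applies. If both $g_\pm$ satisfy (T), the solution is global by Lemma \ref{lem:exist}. Conversely, a global solution tends to $+\infty$ uniformly, so Lemma \ref{lem:blow} forces (T) for both functions. In this case $\theta(\pm1,t)\to\pm\frac\pi2$, and the preceding proof applies with $\ell=\pi x/2$.

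(ii) Let $T<\infty$ be the maximal time. Choose smooth nondecreasing functions $\chi_n$ with $\chi_n(p)=p$ for $p\le n$ and $\chi_n(p)\le\min\{p,n+1\}$. Let $u_n$ solve \eqref{P} with the laws $\chi_n\circ g_\pm$. These solutions are global and increase with $n$. They satisfy \eqref{int} and the bounds of Lemma \ref{lem:up} uniformly in $n$. On any compact subinterval of $[0,T)$ they coincide with $u$ for large $n$.

Let $\theta_n=\arctan(u_n)_x$ and fix $t_0\in(0,T)$. Since $\theta_n(-1,t)<0<\theta_n(1,t)$, the maximum principle argument of Lemma \ref{lem:delta} gives \eqref{delta} for $\theta_n$ and $\ell=\pi x/2$, with $\delta$ independent of large $n$. Hence $u_n$ converges in $C^\infty_{loc}((-1,1)\times(0,\infty))$ to a continuation $u^*$ of $u$.

Given $\ve\in(0,1)$, Lemma \ref{lem:up} provides $t_1\geq t_0$ and $n_1$ such that $|\theta_n-\ell|\le\ve$ at $x=\pm1$ for $t\ge t_1$ and $n\ge n_1$. Apply Lemma \ref{lem:conv} and let $n\to\infty$. We obtain $\arctan u^*_x\to\pi x/2$ uniformly, and \eqref{LWY} follows as before.

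(iii) By \eqref{intgrad} and dominated convergence, $u(\cdot,t)-u(0,t)\to\varphi_0$ in $L^1(-1,1)$. So $u-m(t)\to\varphi_0-\frac12\int_{-1}^1\varphi_0$ locally uniformly. By \eqref{theta},
$$m'-\frac\pi2=-\frac12\big(\arccot g_+(b_+)+\arccot g_-(b_-)\big).$$
It therefore suffices to show, for each sign, that $\int^\infty dt/g_\pm(b_\pm(t))$ and $\int^\infty dy/g_\pm(y)$ converge together.

By \eqref{min}, $b_+(t)\ge t$ for large $t$. If $b_+(t)\ge4t$ for a large $t$, then Lemma \ref{lem:climb} with $T=t+1$, $R=2t$ and $y=4t$ gives $g_+(4t)\ge e^{2t/9}$. Hence, for all large $t$,
$$\frac1{g_+(4t)}-e^{-2t/9}\le\frac1{g_+(b_+(t))}\le\frac1{g_+(t)}.$$
The same holds at $x=-1$, and the claim follows.
\end{proof}

\section{Robin Boundary Conditions}

We now assume \eqref{Robin}. Let $u$ be a solution with $\min u\to\infty$. The function $\ell$ of Theorem \ref{thm:general} satisfies $\ell(\pm1)=\pm\arctan g_\pm(+\infty)$, and $c\ge0$ because $m'\to c$.

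If $c>0$, then $\ell(1)>-\frac\pi2$ and $\ell(-1)<\frac\pi2$, so $\alpha_\pm\ge0$. If $c=0$ and $|\ell|<\frac\pi2$, then $\alpha_\pm=0$ and $m'\equiv0$, which is impossible. If $\ell\equiv\pm\frac\pi2$, then $\alpha_+\alpha_-<0$.

The first two subsections treat $c>0$, and the third treats $\alpha_+\alpha_-<0$. All estimates are for large $t$, with constants depending on the solution.

\subsection{Finer gradient estimate}

Let $c>0$ and set $\ve_\pm(t):=\pm(\ell(\pm1)-\theta(\pm1,t))$. Thus $\ve_\pm=\arccot(\alpha_\pm b_\pm+\beta_\pm)$ if $\alpha_\pm>0$, and $\ve_\pm=0$ if $\alpha_\pm=0$. By \eqref{theta},
\begin{equation}\label{m}
m'=c-\tfrac12(\ve_++\ve_-).
\end{equation}

\begin{lemma}\label{lem:rough}
We have $|u_x|\le Ct$ and, for some $K_1\in\R$,
$$\ve_\pm=\frac{\kappa(\pm1)}t+O\Big(\frac{\ln t}{t^2}\Big),\qquad m=ct-\kappa(0)\ln t+K_1+O\Big(\frac{\ln t}t\Big).$$
\end{lemma}

\begin{proof}
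Let $B(t)=2+\max_{[0,t]}(|b_+|+|b_-|)$. By \eqref{grad} and \eqref{intgrad},
$$|u_x|\le C\min\{B(t),(1-|x|)^{-1}\},\qquad\text{so}\qquad|u(x,t)-u(0,t)|\le C\ln B(t).$$
Since $u(0,t)=ct+o(t)$, we get $B\le Ct+C\ln B$, and hence $B\le Ct$. Thus $|u_x|\le Ct$, and the oscillation of $u(\cdot,t)$ is $O(\ln t)$.

In particular $b_\pm\sim ct$ and $\ve_\pm=O(1/t)$. Now \eqref{m} gives $m=ct+O(\ln t)$, whence $b_\pm=ct+O(\ln t)$. This yields the formula for $\ve_\pm$. A second integration of \eqref{m} yields the formula for $m$.
\end{proof}

Let $q$ be the affine function with $q(\pm1)=\pm\kappa(\pm1)$, so that $q'=\kappa(0)$. Define
$$L(x,t):=\ell(x)-\frac{q(x)}t,\qquad W(x,t):=\cos\ell(x)+\frac1t.$$
By \eqref{intgrad} and the bound $|u_x|\le Ct$, there is $\delta_1>0$ such that
\begin{equation}\label{cosW}
\cos\theta\ge\delta_1W\ge C^{-1}(1-|x|+1/t).
\end{equation}

\begin{lemma}\label{lem:fine}
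We have $\theta-L=O(t^{-2}\ln t)$ uniformly on $[-1,1]$. The same bound holds for each derivative of $\theta-L$ on compact subsets of $(-1,1)$.
\end{lemma}

\begin{proof}
Let $\mathcal L=\partial_t-\cos^2\theta\,\partial_x^2$ and $z=\theta-L$. Then $\mathcal Lz=-q/t^2$, and $z(\pm1,t)=O(t^{-2}\ln t)$ by Lemma \ref{lem:rough}.

Set $Z=t^{-2}\ln(t^2W)$. For $t\ge2$ the function $\ln(t^2W)$ increases in $t$ and lies between $\ln t$ and $3\ln t$. Since $W\ge\cos\ell\ge0$,
$$-(\ln W)_{xx}=c^2\,\frac{W\cos\ell+\sin^2\ell}{W^2}\ge\frac{c^2}{W^2}.$$
With \eqref{cosW} this gives, for $t\ge t_0$ and $t_0$ large,
$$\mathcal LZ\ge\frac{c^2\delta_1^2}{t^2}-\frac{6\ln t}{t^3}\ge\frac{c^2\delta_1^2}{2t^2}.$$
For large $M$ we therefore have $\mathcal L(MZ\pm z)\ge0$, and $MZ\pm z\ge0$ on the parabolic boundary of $[-1,1]\times[t_0,\infty)$. So $|z|\le MZ$.

The bounds for the derivatives follow from interior Schauder estimates, since the derivatives of $\cos^2\theta$ are bounded on compact subintervals, uniformly in $t$.
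\end{proof}

\subsection{The position of the grim reaper}

We prove \eqref{expR}. Put $\widehat W=\cos\ell+\kappa/t$. The zeros of $\cos\ell$ are simple and lie at the endpoints with $\alpha_\pm>0$. At these points $q\sin\ell=\kappa>0$. Hence $\widehat W$ is comparable to $W$, and $|q\sin\ell-\kappa|\le C\cos\ell$. It follows that
\begin{equation}\label{cosL}
\cos L=\cos\ell+\frac{q\sin\ell}t+O(t^{-2})=\widehat W\,\big(1+O(1/t)\big).
\end{equation}
By Lemma \ref{lem:fine} and \eqref{cosW},
\begin{equation}\label{ux}
u_x-\tan L=\frac{\sin(\theta-L)}{\cos\theta\cos L}=O\Big(\frac{\ln t}{t^2(1-|x|+1/t)^2}\Big).
\end{equation}
The integral of the right side over $[-1,1]$ is $O(t^{-1}\ln t)$.

We have $L_x=c+O(1/t)$ and $\ln\widehat W=O(\ln t)$. Integrating \eqref{ux} and using \eqref{cosL}, we find a function $A(t)$ such that
$$u(x,t)=A(t)-\frac1c\ln\widehat W(x,t)+O\Big(\frac{\ln t}t\Big)\quad\text{uniformly on }[-1,1].$$
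Moreover,
$$0\le\int_{-1}^1(\ln\widehat W-\ln\cos\ell)\,dx\le\int_{-1}^1\ln\Big(1+\frac C{t(1-|x|)}\Big)dx=O\Big(\frac{\ln t}t\Big).$$
Taking mean values, we see that $A(t)-m(t)$ equals a constant up to $O(t^{-1}\ln t)$. Now \eqref{expR} follows from Lemma \ref{lem:rough}.

For the converse in case (i), choose an affine $\tilde\ell$ with values in $(-\frac\pi2,\frac\pi2)$ and positive slope such that $\pm\tan\tilde\ell(\pm1)\le g_\pm(y)$ for all large $y$. Placed high enough, the corresponding traveling wave is a lower solution. It drives all large data to $+\infty$.

\subsection{Coefficients of opposite signs}

Let $\alpha_+>0>\alpha_-$. Write
$$\mathcal B_\pm w:=\pm w_x(\pm1)-\alpha_\pm w(\pm1),\qquad\sigma:=2-\frac1{\alpha_+}-\frac1{\alpha_-}.$$
The boundary conditions are $\mathcal B_\pm u=\beta_\pm$. The positive function $\phi=x+1-1/\alpha_-$ satisfies $\mathcal B_-\phi=0$ and $\mathcal B_+\phi=-\alpha_+\sigma$.

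\smallskip
\emph{Case $\sigma<0$.} For all large $M$, the function $M\phi-\beta_-/\alpha_-$ is a stationary upper solution. So $u$ is bounded above, and this case does not occur.

\smallskip
\emph{Case $\sigma=0$.} Here $\phi(\pm1)=\pm1/\alpha_\pm$. Choose $\psi$ with $\psi''=\gamma\phi$ and $\mathcal B_-\psi=\beta_-$. The identity
$$\int_{-1}^1\psi''\phi\,dx=\phi(1)\,\mathcal B_+\psi+\phi(-1)\,\mathcal B_-\psi$$
and the definition of $\gamma$ give $\mathcal B_+\psi=\beta_+$. If $\gamma\le0$, every $M\phi+\psi$ is an upper solution, which is again impossible. So $\gamma>0$.

For $\lambda>0$ put $w^\lambda=\lambda(3\gamma t)^{1/3}\phi+\psi$. It satisfies the boundary conditions, and
$$w^\lambda_t=\frac{\lambda\gamma\phi}{(3\gamma t)^{2/3}},\qquad\frac{w^\lambda_{xx}}{1+(w^\lambda_x)^2}=\frac{\gamma\phi}{\lambda^2(3\gamma t)^{2/3}}\,(1+o(1)).$$

\smallskip
\emph{Case $\sigma>0$.} We first solve \eqref{f}. For $p>0$ let $f_p$ be the solution of
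$$f'=|\alpha_-|\,p\,e^{(f^2-p^2)/4},\qquad f(-1)=p.$$
Then $f_p''=\frac12f_p(f_p')^2$ and $\mathcal B_-f_p=0$. This solution exists on $[-1,1]$ if and only if
$$\int_0^\infty e^{-(2pr+r^2)/4}\,dr>2|\alpha_-|\,p,$$
that is, for $p$ in a bounded interval $(0,p^*)$.

As $p\uparrow p^*$ we have $f_p(1)\to\infty$, and hence $\mathcal B_+f_p\to+\infty$. As $p\to0$ we have $f_p/p\to|\alpha_-|\phi$ in $C^1$, and hence $\mathcal B_+f_p<0$ for small $p$. So some $f_p$ solves \eqref{f}.

Let $f$ be any solution of \eqref{f}, and let $\psi$ be any smooth function with $\mathcal B_\pm\psi=\beta_\pm$. Then $w^\lambda=\lambda t^{1/2}f+\psi$ satisfies the boundary conditions, and
$$w^\lambda_t=\frac{\lambda f}{2t^{1/2}},\qquad\frac{w^\lambda_{xx}}{1+(w^\lambda_x)^2}=\frac f{2\lambda t^{1/2}}\,(1+o(1)).$$

\begin{proof}[Proof of Theorem \ref{thm:Robin}]
Global existence is contained in Theorem \ref{thm:wp}, and case (i) was settled above. In the two remaining cases there is a time $\tau_\lambda$ after which $w^\lambda$ is a lower solution if $\lambda<1$, and an upper solution if $\lambda>1$.

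Let $\lambda<1$. Since $\min u\to\infty$, we have $u(\cdot,t')\ge w^\lambda(\cdot,\tau_\lambda)$ for some $t'$. Hence $u(\cdot,t'+t)\ge w^\lambda(\cdot,\tau_\lambda+t)$ for $t\ge0$.

Let $\lambda>1$. Then $u_0\le w^\lambda(\cdot,t'')$ for some $t''\ge\tau_\lambda$. Hence $u(\cdot,t)\le w^\lambda(\cdot,t''+t)$ for $t\ge0$.

Letting $t\to\infty$ and then $\lambda\to1$ gives the limits in (ii) and (iii). The lower solution $w^{1/2}$ shows that $\min u\to\infty$ for all large data. Finally, every solution of \eqref{f} is the limit of $t^{-1/2}u$ for such a $u$, so $f$ is unique.
\end{proof}

\subsection{Slopes equal to the height}

Now let $g_\pm(y)=y$. Every line $u=ax$ is a stationary solution.

\begin{lemma}\label{lem:tri}
For every solution, either $\min u\to\infty$, or $\max u\to-\infty$, or $u\to ax$ in $C^1([-1,1])$ for some $a\in\R$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:general}. If $c\ne0$, one of the first two alternatives holds. If $c=0$ and $|\ell|<\frac\pi2$, then $u_x\to a:=\tan\ell$ uniformly, and $b_+=u_x(1,\cdot)\to a$. So $u\to ax$.

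By symmetry, it remains to exclude $\ell\equiv\frac\pi2$. In that case $b_+\to\infty$ and $b_-\to-\infty$. Take $a>\max u_x(\cdot,1)$, and let $t_1>1$ be the first time at which $\max u_x=a$. By the maximum principle this value is attained at an endpoint.

If $u_x(1,t_1)=a$, then $u(1,t_1)=a$, and $u_x\le a$ gives $u(x,t_1)\ge ax$. By comparison, $b_-\ge-a$ for all later times, a contradiction. If $u_x(-1,t_1)=a$, then $u(-1,t_1)=-a$ and $u(x,t_1)\le ax$. So $b_+\le a$ for all later times, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{1. The threshold.} Let $I_+$ be the set of $\lambda$ for which $\min u\to\infty$, and $I_-$ the set for which $\max u\to-\infty$. By Lemma \ref{lem:up}, $\lambda\in I_+$ if and only if $\min u(\cdot,t)>0$ for some $t\geq0$. By continuous dependence and comparison, $I_+$ is a nonempty open half-line, and it contains $0$ if $u_0>0$. Likewise $I_-$ is a nonempty open half-line.

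The remaining values of $\lambda$ form a nonempty closed interval. For each of them $u$ tends to a line $ax$ by Lemma \ref{lem:tri}, so $m(t)\to0$. Suppose that $\lambda_1<\lambda_2$ both lie in this interval. The two solutions are ordered, and $m'=\frac12(\arctan b_++\arctan b_-)$. So the difference of their mean values is nondecreasing, and it stays at least $\lambda_2-\lambda_1$. This is impossible. Hence the interval is a single point $\lambda^*$. This proves (ii), and (iii) follows from (i) applied to $-u$.

\smallskip
\emph{2. The expansion and the rate.} Let $\lambda>\lambda^*$. Then $c=\pi/2$, $\ell=cx$, $\kappa\equiv2/\pi$ and $q=2x/\pi$, so \eqref{expR} becomes \eqref{exp}. By Lemma \ref{lem:fine}, locally and with all derivatives,
$$u_x=\tan cx-\frac{2x}{\pi t\cos^2cx}+O\Big(\frac{\ln t}{t^2}\Big),\qquad u_t=\theta_x=c-\frac2{\pi t}+O\Big(\frac{\ln t}{t^2}\Big).$$
Integration gives \eqref{rate}.

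\smallskip
\emph{3. Optimality of the remainder.} By \eqref{exp}, $b_\pm=ct+O(1)$. So $\ve_\pm=\eta+O(t^{-2})$, where $\eta=2/(\pi t)$, and \eqref{m} gives
\begin{equation}\label{m2}
m=ct-\frac2\pi\ln t+K_1+O(1/t).
\end{equation}
Here $L=(c-\eta)x$. By \eqref{ux},
\begin{align*}
m-u(0,t)&=\frac12\int_0^1(1-x)\big(u_x(x,t)-u_x(-x,t)\big)dx\\
&=\int_0^1(1-x)\tan L\,dx+O\Big(\frac{\ln^2t}{t^2}\Big).
\end{align*}
Next we use
$$\frac{(1-x)\sin\eta x}{\cos cx}=\frac\eta c+O\big(\eta(1-x)+\eta^3\big),\qquad\int_0^1\frac{dx}{\cos L}=\frac{\ln t}c+O(1).$$
Since $(1-x)/\cos L$ is bounded, these give
$$\int_0^1(1-x)(\tan cx-\tan L)\,dx=\int_0^1\frac{(1-x)\sin\eta x}{\cos cx\,\cos L}\,dx=\frac{\eta\ln t}{c^2}+O\Big(\frac1t\Big).$$
As $\eta/c^2=8/(\pi^3t)$, combining this with \eqref{m2} yields \eqref{tip}. The constant term there is $K$ by \eqref{exp}.
\end{proof}

\begin{remark}\rm
For general Robin coefficients, a solution may have one end tending to $+\infty$ and the other to $-\infty$. Theorem \ref{thm:general} then shows that the curve becomes vertical, but we have not determined its rate of growth. Such solutions lie outside the question answered by Theorem \ref{thm:Robin}, and by Lemma \ref{lem:tri} they do not occur for $g_\pm(y)=y$.
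\end{remark}

\end{document}
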